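\documentclass[a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Spinor}{\mathbf S}
\newcommand{\kb}{{\bar k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Commutative group actions on flag varieties over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
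We classify generically transitive actions of commutative group schemes on flag varieties over an arbitrary field.
For unipotent groups over $\mathbb C$, Devyatov and Fu--Hwang proved that a flag variety of a simple group other than
a projective space has at most one such action. We show that this holds for all commutative groups and all fields,
with exactly two series of exceptions, both in characteristic two: quadrics and spinor varieties. We classify the
exceptional actions. In particular, over an algebraically closed field of characteristic two, the action on an
$m$-dimensional quadric ($m\ge3$) is unique if and only if $m\le5$, and there are finitely many actions
if and only if $m\le17$.
\end{abstract}

\section{Introduction}

Let $k$ be a field with algebraic closure $\kb$. By a \textit{generalized flag variety} we mean a projective
$k$-scheme $X$ such that $X_\kb$ is the quotient of a semisimple group by a parabolic subgroup scheme.
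The subgroup scheme may be nonreduced, and $X$ need not have a rational point. Let $m=\dim X>0$.
Our aim is to find all generically transitive actions of commutative groups on $X$. Replacing a group
by its image in the automorphism group scheme $\Aut X$, we arrive at the following notion.

\begin{definition}
A \textit{commutative structure} on $X$ is a commutative closed subgroup scheme $A\subset\Aut X$ of finite type
such that $A_\kb$ has an open orbit in $X_\kb$. Two structures are \textit{equivalent} if they are conjugate
by a $k$-automorphism of $X$.
\end{definition}

Commutative structures on a projective space were described by Knop and Lange \cite{kl} and, for the group $\Ga^m$,
by Hassett and Tschinkel \cite{ht}. Over $\mathbb C$, Sharoyko \cite{sha} proved that a smooth quadric has
a unique structure isomorphic to $\Ga^m$, and Arzhantsev \cite{arz} listed the flag varieties that have at least one.
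Devyatov \cite{dev} proved that such a structure is unique on every complex flag variety of a simple group where
it exists, except for projective spaces. Fu and Hwang \cite{fh} obtained this uniqueness for complex Fano manifolds
of Picard number one, other than $\PP^m$, with a smooth variety of minimal rational tangents.
Later, Borovik, Gaifullin, and Trushin \cite{bgt} treated all connected commutative groups acting on quadrics, and
Dubouloz, Kishimoto, and Montero \cite{dkm} treated $\Ga^6$-actions on forms of $Gr(2,5)$ over nonclosed fields.
Both papers assume characteristic zero. For actions of noncommutative unipotent groups on complex flag
varieties, see \cite{che,dfl,dl}.

We make no assumption on the field or on the commutative group. The first step is a reduction to a short list
of varieties, which turns out to be the same as in \cite{arz}.

\begin{proposition}\label{simplefactors} (see Section \ref{autgroups})
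Suppose that $X$ has a commutative structure. Then every commutative structure $A$ on $X$ is smooth and connected,
and its open orbit is an $A$-torsor. The group $G=(\Aut X)^\circ$ is semisimple of adjoint type, and
$X=\prod\Res_{k_i/k}X_i$, where the $k_i/k$ are finite separable extensions and each $X_i$ is a form of a variety
from the table below. The commutative structures on $X$ are the groups $\prod\Res_{k_i/k}A_i$, where $A_i$ is
a commutative structure on $X_i$.
\end{proposition}

$$
\begin{array}{l|c|c|l}
\text{Variety} & \text{Type of }G & P & L\text{-module }V\\
\hline\hline
\text{Projective space }\PP^m & A_m & P_1,P_m & \text{tautological, }L=GL(V)\\ \hline
Gr(i,l+1),\ 1<i<l & A_l & P_i & E\otimes E',\ \dim E,\dim E'\ge2\\ \hline
\text{Quadric }\QQ^m,\ m\ge3 & B_l,D_l & P_1 & \text{tautological, }L=GO(V)^\circ\\ \hline
\text{Lagrangian Grassmannian},\ l\ge3 & C_l & P_l & \text{symmetric tensors in }E\otimes E\\ \hline
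\text{Spinor variety }\Spinor_l,\ l\ge5 & D_l & P_{l-1},P_l & \Lambda^2E,\ \dim E=l\\ \hline
\text{Cayley plane} & E_6 & P_1,P_6 & \text{half-spinor module of }D_5\\ \hline
\text{Freudenthal variety} & E_7 & P_7 & 27\text{-dimensional module of }E_6
\end{array}
$$

To explain the last column, let $k=\kb$, let $X=G/P$ be in the table, and let $P^-$ be a parabolic subgroup opposite
to $P$. Then $P^-=L\ltimes V$, where $L=P\cap P^-$ and $V$ is a vector space on which $L$ acts linearly.
We identify $V$ with the open $P^-$-orbit in $X$. The group $P^-$ acts on it faithfully by affine transformations,
so $L$ is a closed subgroup of $GL(V)$. It contains the scalar operators. In the rows involving $E$, it is the
image of $GL(E)\times GL(E')$ or of $GL(E)$.

As in \cite{dev}, we encode actions by multiplications on $V$. For a bilinear multiplication on $V$ and $v\in V$,
write $\mu_v$ for the operator $x\mapsto vx$.

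\begin{definition}
Let $k=\kb$, let $L\subseteq GL(V)$ be a smooth connected closed subgroup containing the scalars, and let
$\overline L$ be its closure in $\End V$. A multiplication on $V$ is \textit{$L$-compatible} if it is commutative
and associative and $\id_V+\mu_v\in\overline L$ for all $v\in V$.
\end{definition}

In characteristic zero the last condition says that $\mu_v\in\Lie L$. So this is the definition from \cite{dev}
with the nilpotency requirement removed. In positive characteristic it is essential to impose the condition
on the group itself.

\begin{proposition}\label{actsmults} (see Section \ref{reduction})
Let $k=\kb$, and let $X$ be in the table. Every commutative structure on $X$ is $G$-conjugate to one that lies in $P^-$
and whose open orbit contains $0\in V$. The latter structures are in bijection with $L$-compatible multiplications
on $V$. A multiplication corresponds to the group of all invertible maps of the form
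$$
x\mapsto v+x+vx\qquad(v\in V).
$$
If $v^2=0$ for all $v\in V$, then this group is isomorphic to $\Ga^m$, and its open orbit is $V$.
\end{proposition}

We determine when such multiplications exist for all irreducible representations, including those that do not
come from flag varieties. For $f\in E^*$, let $\iota_f\colon\Lambda^2E\to E$ denote the contraction with $f$.

\begin{theorem}\label{mults} (see Section \ref{existence})
Let $k=\kb$, and let $L\subseteq GL(V)$ be a smooth connected closed subgroup that contains the scalars and acts
irreducibly. A nonzero $L$-compatible multiplication exists in the following cases and in no others:
\begin{enumerate}
\item $L=GL(V)$.
\item $L=GSp(V)$.
\item $\chr k=2$, $L=GO(V)^\circ$, and $\dim V$ is even and at least $6$.
\item $\chr k=2$, $V=\Lambda^2E$ with $\dim E\ge5$, and $L$ is the image of $GL(E)$. Here the $L$-compatible
multiplications are $vw=\iota_fv\wedge\iota_fw$, where $f\in E^*$.
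\end{enumerate}
\end{theorem}

For nilpotent multiplications over $\mathbb C$ this is the list found in \cite{dev}. Cases 3 and 4 produce
new actions. We need two definitions to describe them, and in both of them $\chr k=2$.

First, let $X$ be a form of $\Spinor_l$, $l\ge5$. The split variety $\Spinor_l$ is one of the two families of
$l$-dimensional totally singular subspaces in a hyperbolic quadratic space $(W,Q)$ of dimension $2l$. The polar
form of $Q$ is symplectic, and both families lie in the variety of its Lagrangian subspaces. Exactly one of the
two families contains no subspace complementary to a member of $\Spinor_l$. Remove it, and denote the remaining
open set of Lagrangian subspaces by $\mathcal F$. The variety $X$ is the twist of $\Spinor_l$ by a torsor under
$\Aut\Spinor_l=PGO(W)^\circ$. Let $\mathcal F_X$ be the twist of $\mathcal F$ by the same torsor.

Second, let $Q$ be any nondegenerate quadratic form on a $k$-vector space $W$. We call a commutative associative
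unital multiplication on $W$ \textit{$Q$-admissible} if all squares are scalars (multiples of the unit) and
\begin{equation}\label{admissible}
Q(xy)=x^2Q(y)+y^2Q(x)\qquad\text{for all }x,y\in W.
\end{equation}

\begin{theorem}\label{main} (see Section \ref{classification})
Let $k$ be any field, let $X$ be a form of a variety from the table, and let $G=(\Aut X)^\circ$.
\begin{enumerate}
\item Let $X$ be the Severi--Brauer variety of a central simple algebra $D$. The equivalence classes of commutative
structures on $X$ are in bijection with the isomorphism classes of commutative associative unital $k$-algebras $R$
of dimension $m+1$ all of whose residue fields split $D$. The group corresponding to $R$ is $R^\times/\Gm$.
\item Suppose that $X_\kb\not\cong\PP^m$. If $\chr k=2$, suppose also that $X_\kb$ is neither $\Spinor_l$ with $l\ge5$
nor $\QQ^m$ with $m\ge6$. Then $X$ has a commutative structure if and only if $X(k)\ne\varnothing$. The structure is
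unique up to $G(k)$-conjugation, and it is the unipotent radical of a parabolic subgroup of $G$.
\item Let $\chr k=2$ and $X_\kb\cong\Spinor_l$, $l\ge5$. There is a $G(k)$-equivariant bijection between the
commutative structures on $X$ and $\mathcal F_X(k)$. If $G$ is split, then the equivalence classes are in bijection
with the subspaces of $k$ of dimension at most $l$ over the subfield of squares, up to multiplication by $k^\times$.
In particular, there are exactly two classes if $G$ is split and $k$ is perfect.
\item Let $\chr k=2$ and $X_\kb\cong\QQ^m$, $m\ge6$. If $X(k)\ne\varnothing$, then $X$ is a quadric
$\{Q=0\}\subset\PP(W)$, and the equivalence classes of commutative structures are in bijection with the
$Q$-admissible multiplications up to similitudes of $Q$. The group corresponding to a multiplication is
$A=X\cap(W^\times/\Gm)$. Without the assumption on $X(k)$, the pairs $(X,A)$ are exactly the twists of these
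pairs by $A$-torsors.
\end{enumerate}
In cases 2--4 every commutative structure becomes isomorphic to $\Ga^m$ over $\kb$.
\end{theorem}

Over an algebraically closed field we can make case 4 explicit whenever the answer is finite. Let $t_r$ be the number
of $GL_r$-orbits on trivectors in an $r$-dimensional space, including the zero orbit.

\begin{theorem}\label{count} (see Section \ref{classification})
Let $k=\kb$, $\chr k=2$, and $r=\lfloor m/2\rfloor$. The number of equivalence classes of commutative structures on
$\QQ^m$ equals $t_r$ for $3\le m\le13$, equals $t_r+1$ for $14\le m\le17$, and is infinite for $m\ge18$.
\end{theorem}

Over an algebraically closed field of any characteristic, $(t_1,\ldots,t_8)=(1,1,2,2,3,5,10,23)$; see \cite{ch} for
$r\le7$ and \cite{noui} for $r=8$. This gives the following numbers.
$$
\begin{array}{c||c|c|c|c|c|c|c}
m & 3,4,5 & 6,7,8,9 & 10,11 & 12,13 & 14,15 & 16,17 & \ge18\\ \hline
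\text{Number of classes} & 1 & 2 & 3 & 5 & 11 & 24 & \infty
\end{array}
$$
Thus the uniqueness theorems of \cite{sha,dev,fh} do not extend to characteristic two, and none of the
varieties excluded in case 2 of Theorem \ref{main} can be allowed there.

\section{Preliminaries}\label{prelim}

We write $k_s$ for the separable closure of $k$, and we use German letters for Lie algebras. Simple roots $\alpha_i$,
fundamental weights $\varpi_i$, and vectors $\veps_i$ are as in \cite{bou}, and $P_i$ is the maximal parabolic subgroup
corresponding to $\alpha_i$. The unipotent radicals of $P$ and $P^-$ have Lie algebras $\mathfrak u$ and $\mathfrak u^-$.
If $\beta$, $\beta'$, and $\beta+\beta'$ are roots, then in every characteristic
\begin{equation}\label{chevalley}
[\mathfrak g_\beta,\mathfrak g_{\beta'}]=\mathfrak g_{\beta+\beta'}\quad\text{provided that $\beta-\beta'$ is not a root,}
\end{equation}
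because the structure constant in a Chevalley basis is then $\pm1$.

The polar form of a quadratic form $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$. A vector $x$ is \textit{singular} if $q(x)=0$,
and a subspace is \textit{totally singular} if all its vectors are singular. We call $q$ \textit{nondegenerate} if,
over $\kb$, the only singular vector in $\rad b$ is zero. The reduced identity component of the group of similitudes
is denoted by $GO(V)^\circ$. We use Witt's theorem in the following form \cite[Theorem 8.3]{ekm}: an isometry between
two subspaces that meet $\rad b$ trivially extends to an isometry of the whole space.

If $V$ is an associative algebra, $V^s$ denotes the span of all products of $s$ elements. If $R$ is a finite-dimensional
unital algebra, $R^\times$ denotes its algebraic group of units. The $k_s$-points of a smooth $k$-subgroup of $R^\times$
are dense, so the linear span of such a subgroup is defined over $k$.

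\section{Automorphism groups and simple factors}\label{autgroups}

We use Demazure's theorem \cite[Theorem 1]{dem}, see also \cite[Section 3]{mac}. Let $k=\kb$, let $G$ be a semisimple
adjoint group, and let $P$ be a smooth parabolic subgroup that contains no simple factor of $G$. Then $(\Aut G/P)^\circ$
is smooth. It equals $G$ unless one of the simple factors of the pair $(G,P)$ is $(C_l,P_1)$, $(B_l,P_l)$ with $l\ge2$,
or $(G_2,P_1)$. For these \textit{exceptional} pairs it is strictly larger.

Suppose that $G=(\Aut G/P)^\circ$. Since $P$ is its own normalizer, only the identity automorphism of $G/P$ commutes
with $G$. So the component group of $\Aut G/P$ embeds into the group of diagram automorphisms preserving the type of $P$.
In particular, $\Aut\Spinor_l$ is connected for $l\ge5$.

\begin{lemma}\label{free}
Let $k=\kb$, let $A$ be a commutative structure on $X$, and let $x$ lie in its open orbit. Then the orbit map
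$A\to X$, $a\mapsto ax$, is an open immersion.
\end{lemma}

\begin{proof}
Let $A_x$ be the scheme-theoretic stabilizer. The immersion $A/A_x\to X$ has open image and $X$ is reduced, so it is an
open immersion. By commutativity, $A_x$ acts trivially on $A/A_x$. This open subscheme is schematically dense in $X$
and remains so after any base change. Hence $A_x$ acts trivially on $X$, that is, $A_x=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simplefactors}]
The first assertion follows from Lemma \ref{free}. (The open orbit contains a $k_s$-point and is Galois stable, so it is
defined over $k$.) For the rest, suppose first that $k=\kb$, and let $G$ denote for the moment the reduced group
of $(\Aut X)^\circ$. It contains $A$ and acts transitively on $X$. As $X$ is unirational, its reduced Picard scheme is
discrete. So $G$ preserves the class of a very ample line bundle and is therefore affine. The radical of $G$ is normal and
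fixes a point, hence it is trivial. The same is then true of the center. Thus $G$ is semisimple and adjoint.

Let $P$ be the stabilizer in $G$ of a point of the open $A$-orbit. The open immersion $A\to G/P$ factors through
$G/P_{\mathrm{red}}$. So the finite morphism $G/P_{\mathrm{red}}\to G/P$ of smooth varieties has a rational section,
and it is an isomorphism. Therefore $P$ is smooth. By Demazure's theorem, $G=(\Aut X)^\circ$, and $(G,P)$ has no
exceptional factors.

Write $X=\prod X_i$ according to the simple factors $G_i$ of $G$. The image $A_i$ of $A$ in $G_i$ is a commutative
structure on $X_i$. By Lemma \ref{free}, $\dim A_i=\dim X_i$. Comparing dimensions, we get $A=\prod A_i$.

Now let $G$ be simple. Grade $\mathfrak g$ so that $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak u^-=\mathfrak g_{<0}$.
By Lemma \ref{free}, $\mathfrak g=\mathfrak a\oplus\mathfrak p$. Given $u\in\mathfrak g_i$ and $u'\in\mathfrak g_j$ with
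$i,j<0$, choose $p,p'\in\mathfrak p$ such that $u+p,u'+p'\in\mathfrak a$. The component of degree $i+j$ in
$[u+p,u'+p']=0$ is $[u,u']$. Hence $\mathfrak u^-$ is commutative. By (\ref{chevalley}), there are no roots $\beta,\beta'$ of
$\mathfrak u$ whose sum is a root and whose difference is not.

If $P$ is not maximal, such roots exist: join two simple roots of $\mathfrak u$ by a path in the Dynkin diagram, let $\beta$
be one end of the path, and let $\beta'$ be the sum of its other vertices. So $P=P_i$. Assume that $\alpha_i$ has
coefficient at least $2$ in the highest root. If $G$ is simply laced, we pass from $\alpha_i$ to the highest root by adding
simple roots one at a time, and we find a root $\beta$ of $\mathfrak u$ such that $\beta+\alpha_i$ is a root. Then
$\beta-\alpha_i$ is not a root. In the remaining nonexceptional cases we take the following roots; for $F_4$ they are
written in the basis of simple roots.
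$$
\begin{array}{c||c|c|c|c}
 & B_l,C_l,\ 1<i<l & F_4,\ i\le3 & F_4,\ i=4 & G_2,\ i=2\\ \hline
\beta & \veps_1-\veps_l & 1120 & 1111 & \alpha_2\\
\beta' & \veps_2+\veps_l & 1222 & 0121 & 3\alpha_1+\alpha_2
\end{array}
$$
This contradiction shows that $\alpha_i$ has coefficient $1$, which means that $X$ is in the table.

Finally, let $k$ be arbitrary. We have shown that $(\Aut X)^\circ$ is smooth, semisimple, and adjoint. It splits over $k_s$,
and $X(k_s)\ne\varnothing$, so the decompositions of $G$, $X$, and $A$ are defined over $k_s$. The Galois group permutes
the factors, and each of its orbits gives one Weil restriction. Conversely, a product of Weil restrictions of commutative
structures is clearly a commutative structure.
\end{proof}

\section{Reduction from commutative structures to multiplications}\label{reduction}

In Sections \ref{reduction}--\ref{existence} the field $k$ is algebraically closed. The next lemma is the classical argument
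behind the results of \cite{kl,ht}.

\begin{lemma}\label{span}
Let $\widetilde A\subset GL(W)$ be a smooth commutative closed subgroup such that the orbit of $w\in W$ is open. Let
$R\subset\End W$ be its linear span. Then $R$ is a commutative algebra, the map $R\to W$, $r\mapsto rw$, is bijective,
and $\widetilde A=R^\times$.
\end{lemma}

\begin{proof}
The span of a commutative group is a commutative algebra. The open orbit spans $W$, so $Rw=W$. If $rw=0$, then
$rW=Rrw=0$. Finally, $R^\times$ is irreducible and $\dim\widetilde A\ge\dim W=\dim R^\times$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{actsmults}]
A commutative structure $A$ is smooth, connected, and solvable, so after a conjugation it lies in $P^-$. Its open orbit
meets $V$ and therefore lies in $V$. Conjugating by a translation, we may assume that this orbit contains $0$.

Identify $V$ with the affine hyperplane $1+V$ in $W=k\oplus V$. Then $A$ acts linearly on $W$, and Lemma \ref{span} applies
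to $\Gm\cdot A$ and $w=1$. It makes $W$ a commutative associative algebra with unit $1$. The subspace $V$ is $A$-stable, so it
is an ideal, and $A$ consists of the units in $1+V$. Since $(1+v)(1+x)=1+v+x+vx$, the group $A$ has the required form.
The element of $A$ that sends $0$ to $v$ has linear part $\id_V+\mu_v$, so the multiplication is determined by $A$.
These linear parts lie in $L$ for a dense set of vectors $v$, so the multiplication is $L$-compatible. Conversely, for an
$L$-compatible multiplication the units in $1+V$ form a closed commutative subgroup of $L\ltimes V$, and the orbit of $0$
is open.

Suppose that all squares vanish. The operators $\mu_v$ are nilpotent, so all elements of $1+V$ are units, and the open orbit
is $V$. These operators commute, so there is a basis $e_1,\ldots,e_m$ such that
$Ve_i\subseteq\langle e_{i+1},\ldots,e_m\rangle$. As $e_i^2=0$, the map $(a_1,\ldots,a_m)\mapsto\prod(1+a_ie_i)$ is a
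homomorphism $\Ga^m\to A$. Its $j$th coordinate is $a_j$ plus a polynomial in $a_1,\ldots,a_{j-1}$, so it is an isomorphism.
\end{proof}

\section{General properties of $L$-compatible multiplications}\label{general}

Let $L\subseteq GL(V)$ be smooth, connected, and closed, and let it contain the scalars. The $L$-compatible multiplications
form a closed $L$-stable cone in $V^*\otimes V^*\otimes V$. For each of them $\mu_v\in\mathfrak l$, because $\mu_v$ is tangent
to the curve $\id_V+t\mu_v$. Moreover, $\overline L$ is a closed cone, so it contains $t\,\id_V+\mu_v$ for all $t\in k$.
Hence, if $Y\subseteq V$ is closed and $L$-stable, then
\begin{equation}\label{linear}
ky+Vy\subseteq Y\qquad\text{for all }y\in Y.
\end{equation}

In the rest of this section $V$ is irreducible, so $L$ is reductive. Fix a maximal torus $T$ and a Borel subgroup
$B\supset T$ of $L$. For a root $\gamma$, let $\Omega_\gamma$ be the set of weights $\nu$ of $V$ such that
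$\langle\nu,\gamma^\vee\rangle=1$. The idea of passing to a $B$-semi-invariant multiplication and comparing weights
is taken from \cite[Section 6]{dev}. In the form below it requires no decomposition of tensor products.

\begin{lemma}\label{roots}
Suppose that $\dim V>1$ and that a nonzero $L$-compatible multiplication exists. Then there is a nonempty set of roots
$\Gamma$ such that the following holds for each $\gamma\in\Gamma$:
\begin{enumerate}
\item $\langle\nu,\gamma^\vee\rangle\in\{-1,0,1\}$ for all weights $\nu$ of $V$, and $\Omega_\gamma\ne\varnothing$.
\item There is a weight $\alpha$ of $V$ such that $\nu-\alpha\in\Gamma$ for all $\nu\in\Omega_\gamma$. In particular,
$\alpha\notin\Omega_\gamma$.
\end{enumerate}
Moreover, the root system of $L$ is irreducible, and the highest weight $\lambda$ of the $[L,L]$-module $V$ is fundamental.
\end{lemma}

\begin{proof}
By Borel's fixed point theorem, there is a nonzero $L$-compatible multiplication on which $B$ acts by a character $\kappa$.
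We claim that it is nilpotent. Write $V=S\oplus N$, where $S$ is the span of the idempotents and $N$ is the nilradical.
The operators $\kappa(g)g$, $g\in B$, form a connected group of algebra automorphisms. This group preserves $N$ and fixes
each of the finitely many idempotents. So $N$ and all lines in $S$ are $B$-stable. But $V$ has only one $B$-stable line, and
this line lies in every nonzero $B$-stable subspace. If $S\ne0$, we get $\dim S=1$ and $N=0$, contrary to $\dim V>1$.
This proves the claim.

Let $v$ be a vector of weight $\alpha$ such that $\mu_v\ne0$. Then $\mu_v\in\mathfrak l$ has weight $\gamma=\alpha+\kappa$.
Since $\mu_v$ is nilpotent, it does not lie in $\mathfrak t$, so $\gamma$ is a root. Let $\Gamma$ be the set of all roots obtained
in this way. The operator $\mu_v^2=\mu_{v^2}\in\mathfrak l$ has weight $2\gamma$, so it vanishes. Consequently, the operators
$\id_V+t\mu_v$ form the root subgroup $U_\gamma\subset L$.

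Let $d$ be the largest value of $\gamma^\vee$ on the weights of $V$. It is positive since $\mu_v\ne0$. Let $w\ne0$ be a vector
of a weight $\nu'$ with $\langle\nu',\gamma^\vee\rangle=-d$. It is fixed by $U_{-\gamma}$. We have
$\id_V+\mu_v\in U_{-\gamma}nU_{-\gamma}$, where $n$ represents the reflection in $\gamma$. Therefore $w+vw$ has the nonzero
component $nw$ of weight $\nu'+d\gamma$. This shows that $d=1$ and $vw\ne0$. For $\nu\in\Omega_\gamma$ we can take
$\nu'=\nu-\gamma$. By commutativity, $\mu_w\ne0$, so $\nu'+\kappa=\nu-\alpha$ belongs to $\Gamma$. This proves 1 and 2.

Assume that the root system is reducible. Then $V=V_1\otimes V_2$, where the simple factor containing $\gamma$ acts on $V_1$,
the other factors act on $V_2$, and $V_2$ has at least two weights. Write $\alpha=(\nu_1',\nu_2')$. Membership in
$\Omega_\gamma$ depends only on the first component of a weight, and $\alpha\notin\Omega_\gamma$. So there is
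$\nu=(\nu_1,\nu_2)\in\Omega_\gamma$ with $\nu_1\ne\nu_1'$ and $\nu_2\ne\nu_2'$. Then $\nu-\alpha$ is not a root, a contradiction.
Finally, the dominant conjugate of $\gamma^\vee$ involves every simple coroot and takes the value $1$ on $\lambda$.
So $\lambda$ is fundamental.
\end{proof}

\section{Existence of $L$-compatible multiplications}\label{existence}

We first describe the multiplications for orthogonal groups and for exterior squares. Then we use Lemma \ref{roots} to
exclude all groups that are not listed in Theorem \ref{mults}.

\subsection{The group $L=GO(V)^\circ$}\label{orthogonal}

Let $q$ be a nondegenerate quadratic form on $V$ with polar form $b$, and let $m=\dim V\ge3$. We allow $m$ to be odd in
characteristic two, although $V$ is then reducible.

\begin{lemma}\label{null}
A commutative multiplication on $V$ is $L$-compatible if and only if
\begin{equation}\label{nulleq}
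b(x,xy)=0\quad\text{and}\quad q(xy)=0\qquad\text{for all }x,y\in V.
\end{equation}
If $\chr k\ne2$, such a multiplication is zero. If $\chr k=2$, then all squares vanish, and the form $c(x,y,z)=b(xy,z)$ is
symmetric and alternating.
\end{lemma}

\begin{proof}
For an $L$-compatible multiplication we have $q(x+xy)=\chi(y)q(x)$, where $\chi$ is a polynomial. Separating the degrees
in $y$, we get
$$
b(x,xy)=\chi_1(y)q(x),\qquad q(xy)=\chi_2(y)q(x).
$$
If $y$ is nilpotent, then $\id_V+t\mu_y$ is unipotent for all $t$, so $\chi_1(y)=\chi_2(y)=0$. To obtain (\ref{nulleq}), it
remains to show that $V$ has no nonzero idempotents.

Let $e$ be a primitive idempotent. Write $V=V_0\oplus V_1$, where $eV_0=0$ and $V_1=eV$ is a local algebra, and write
$x=x_0+x_1$ accordingly. Then $q(x_1)=\chi_2(e)q(x)$. If $\chi_2(e)\ne0$, nondegeneracy gives $V_0=0$. For $y$ in the
maximal ideal we have $q(y)=q(ey)=0$. So $V$ has a totally singular hyperplane, which is impossible for $m\ge3$.
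If $\chi_2(e)=0$, then $V_1$ is totally singular and $b(x_0,x_1)=\chi_1(e)q(x)$. Here $\chi_1(e)\ne0$, since
$V_1\not\subseteq\rad b$. So $V_0$ is totally singular too, and $q(x)=b(x_0,x_1)$ is a perfect pairing of $V_0$ and $V_1$.
For $y\in V_1$ we get $b(x_0,x_1y)=\chi_1(y)b(x_0,x_1)$. Taking $x_1=e$, we find $y=\chi_1(y)e$. Thus $\dim V_1=1$ and $m=2$,
again a contradiction.

Conversely, suppose that (\ref{nulleq}) holds. The form $c$ is symmetric in the first two arguments and alternating in the
last two. If $\chr k\ne2$, this forces $c=0$, as observed in \cite{dev}, and the multiplication is zero. Let $\chr k=2$. Then
$c$ is symmetric and alternating in all arguments. The vector $x^2$ is singular and lies in $\rad b$, so $x^2=0$.
Polarizing $q(xy)=0$ in both variables gives $b(xy,zw)=b(xz,yw)$, that is, $b((xy)z,w)=b((xz)y,w)$. The singular vectors
$(xy)z$ and $(xz)y$ therefore differ by an element of $\rad b$. This element is singular, hence zero. So the multiplication
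is associative. By (\ref{nulleq}), the operators $\id_V+\mu_y$ form a connected family of isometries containing $\id_V$,
so they lie in $L$.
\end{proof}

In the rest of this subsection $\chr k=2$.

\begin{example}\label{exterior}
Let $s\ge3$, and let $V$ be the maximal ideal of $k[x_1,\ldots,x_s]/(x_1^2,\ldots,x_s^2)$ modulo the monomial $x_1\cdots x_s$.
The monomials $x_I=\prod_{i\in I}x_i$, where $I$ is a nonempty proper subset of $\{1,\ldots,s\}$, form a basis of $V$.
Put $q(\sum a_Ix_I)=\sum a_Ia_{I^c}$, where the sum on the right is over unordered pairs of complementary subsets.
Then $b(x,y)$ is the coefficient of $x_1\cdots x_s$ in the product of lifts of $x$ and $y$. All squares in the maximal ideal
vanish, so $b(x,xy)=0$ and $b(xy,x'y)=0$. Hence $q(xy)$ is additive in each variable. It vanishes when $x$ and $y$ are multiples
of monomials, so it vanishes identically. We obtain an $L$-compatible multiplication with $m=2^s-2$ and $V^{s-1}\ne0$.
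\end{example}

\begin{lemma}\label{nullcount}
Consider $L$-compatible multiplications up to similitudes of $q$, and let $r=\lfloor m/2\rfloor$.
\begin{enumerate}
\item The classes with $V^3=0$ are in bijection with the $GL_r$-orbits on trivectors in an $r$-dimensional space.
\item If $m\le13$, there are no classes with $V^3\ne0$. If $14\le m\le17$, there is exactly one.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix a totally singular subspace $Z$ of dimension $r$. The form $b$ identifies $V/Z^\perp$ with $Z^*$. For
$\tau\in\Lambda^3Z$, define $xy\in Z$ as the contraction of $\tau$ with the images of $x$ and $y$ in $Z^*$. This multiplication is
commutative and satisfies (\ref{nulleq}). We have $V^3=0$, and $V^2$ is the smallest subspace $Z'$ such that
$\tau\in\Lambda^3Z'$.

Conversely, let $V^3=0$. Then $b(xy,zw)=b(xyz,w)=0$, so $V^2$ is totally singular. By Witt's theorem we may assume that
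$V^2\subseteq Z$. Then $c$ is an alternating form on $V/Z^\perp$, that is, an element of $\Lambda^3Z$, and the multiplication
is the one just constructed. Every element of $GL(Z)$ extends to an isometry of $V$, so equivalent trivectors give equivalent
multiplications. If a similitude $g$ takes the multiplication of $\tau$ to that of $\tau'$, then $g\tau$ is a nonzero multiple
of $\tau'$, and the restriction of $g$ to $V^2$ extends to an element of $GL(Z)$. Since $k=\kb$, the trivectors $\tau$ and
$\tau'$ lie in one orbit.

2. Suppose that $V^{s-1}\ne0$ for some $s\ge3$. A nonzero product is singular, so it does not lie in $\rad b$. Hence there
are vectors $x_1,\ldots,x_s$ with $b(x_1\cdots x_{s-1},x_s)=1$. Define $x_I$ as in Example \ref{exterior}. The identities
$b(xy,z)=b(x,yz)$, $b(x,x)=0$, and (\ref{nulleq}) give
\begin{equation}\label{gram}
b(x_I,x_J)=0\ \text{ if }I\cap J\ne\varnothing,\qquad b(x_I,x_{I^c})=1.
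\end{equation}
So the matrix $\bigl(b(x_I,x_{J^c})\bigr)$ is unitriangular with respect to inclusion, and $m\ge2^s-2$. Thus $V^3\ne0$ implies
$m\ge14$, and $V^4\ne0$ implies $m\ge30$.

Let $14\le m\le17$ and $V^3\ne0$. Then $V^4=0$. Choose $x_1,\ldots,x_4$ as above with $s=4$. We normalize these vectors in
two steps, neither of which changes $b(x_1x_2x_3,x_4)$. Replacing $x_1$ by $x_1+tx_1x_4$ adds $t$ to $c(x_1,x_2,x_3)$ and
keeps the values of $c$ on the other three triples. By symmetry, we can make $c$ vanish on all four triples. Next, let $y_j$ be
the product of the $x_i$ with $i\ne j$. The vectors $y_j$ annihilate $V$, they span a totally singular subspace, and
$b(x_i,y_j)=\delta_{ij}$. Replacing each $x_i$ by $x_i+\sum_ja_{ij}y_j$ keeps the products and the values of $c$, and it adds
$\sum a_{ij}t_it_j$ to $q(\sum t_ix_i)$. So we can make $\langle x_1,\ldots,x_4\rangle$ totally singular.

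Now all $x_I$ are singular, and by (\ref{gram}) we have $b(x_I,x_J)=0$ unless $J=I^c$. So their span $V'$, with its
multiplication and quadratic form, is the algebra of Example \ref{exterior} with $s=4$. Let $M=(V')^\perp$. Then $V=V'\oplus M$,
the form $q|_M$ is nondegenerate, and $\dim M\le3$.

We claim that $xM\subseteq M$ implies $xM=0$. Indeed, $xM$ is a totally singular subspace of $M$, so its dimension is at most
one. The alternating form $c(x,\cdot,\cdot)$ on $M$ then has rank at most one, hence it is zero. So $xM\subseteq\rad b$ and
$xM=0$. Since $V'$ is a subalgebra and $c$ is symmetric, $V'M\subseteq M$, and the claim gives $V'M=0$. By the symmetry of
$c$ again, $MM\subseteq M$, and the claim gives $MM=0$. Thus $V$ is the orthogonal sum of $V'$ and a nondegenerate quadratic
space of dimension $m-14$ with zero multiplication. Such a sum exists and is unique up to isometry.
\end{proof}

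In particular, a nonzero $L$-compatible multiplication exists if and only if $m\ge6$.

\subsection{The module $V=\Lambda^2E$, $\dim E\ge5$}\label{wedge}

Let $L$ be the image of $GL(E)$, and let the characteristic be arbitrary. For $\xi\in\End E$, put
$\xi_*(u\wedge u')=\xi u\wedge u'+u\wedge\xi u'$. If $\xi_*$ is scalar, then $\xi$ preserves all planes and is scalar.
So the operators $\xi_*+t\,\id_V$ form a space of dimension $(\dim E)^2=\dim L$, and this space is $\mathfrak l$.

Consider an $L$-compatible multiplication, and write $\mu_v=\xi_*+t\,\id_V$. Let $Y$ be the cone of decomposable bivectors.
By (\ref{linear}), $\xi_*Y\subseteq Y$. Hence the vectors $u,u',\xi u,\xi u'$ are linearly dependent for all $u,u'\in E$.
We claim that $\xi$ differs by a scalar from an operator of rank at most one. If $\xi$ is not scalar, choose $u$ such that
$\Pi=\langle u,\xi u\rangle$ is a plane. Then $\xi u'\in ku'+\Pi$ for all $u'\notin\Pi$. So the map $E\to E/\Pi$ induced by $\xi$
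is a multiple of the projection, and after subtracting a scalar we have $\xi E\subseteq\Pi$. If $\xi E=\Pi$, then two general
vectors are independent modulo $\Pi$, and their images span $\Pi$. This contradicts the linear dependence above and proves
the claim.

Thus $\mu_v=(\xi_v)_*+t_v\id_V$ for a unique operator $\xi_v$ of rank at most one. The operator $\xi_v+\xi_w-\xi_{v+w}$ is scalar
and has rank at most three, so it is zero. Hence $\xi_v$ and $t_v$ depend linearly on $v$. In a linear space of operators of rank
at most one, the nonzero operators have either a common image or a common kernel. Note that $(u\otimes f)_*w=u\wedge\iota_fw$.

1. Let all images lie in a line $ku$. Take $v=u_1\wedge u_2$ and $w=u_3\wedge u_4$ such that $u,u_1,\ldots,u_4$ are independent.
Then $vw=wv$ lies in $\Lambda^2\langle u,u_3,u_4\rangle\cap\Lambda^2\langle u,u_1,u_2\rangle=0$. Such pairs are dense in
$Y\times Y$, and $Y$ spans $V$. So the multiplication is zero.

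2. Let all kernels contain a hyperplane $H=\ker f$. Then $vw=t_vw+\psi(v)\wedge\iota_fw$ for a linear map $\psi\colon V\to E$.
The map $\iota_f$ has image $H$ and kernel $\Lambda^2H$. For $v,w\in\Lambda^2H$ we get $t_vw=t_wv$, so $t_w=0$ on $\Lambda^2H$.
Now for $v\in V$ and $w\in\Lambda^2H$ commutativity reads $t_vw=\psi(w)\wedge\iota_fv$. As $\dim H\ge4$, we can take an
indecomposable $w$, and this gives $t_v=0$ for all $v$. It follows that $\psi(\Lambda^2H)=0$. So $\psi=\sigma\circ\iota_f$ for a
linear map $\sigma\colon H\to E$, and
$$
\sigma h\wedge h'=\sigma h'\wedge h\qquad\text{for all }h,h'\in H.
$$
Multiplying by $h$, we get $\sigma h\wedge h\wedge H=0$. So $\sigma h\in kh$ for all $h$, and $\sigma$ is a scalar. The displayed
identity becomes $2\sigma=0$. Therefore a nonzero multiplication can exist only if $\chr k=2$, and after rescaling $f$ it
is given by $vw=\iota_fv\wedge\iota_fw$.

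Conversely, in characteristic two this multiplication is commutative, and all squares and triple products vanish. Also
$\id_V+\mu_v=\Lambda^2(\id_E+\iota_fv\otimes f)\in L$. So it is $L$-compatible. The multiplications with $f\ne0$ form a single
$L$-orbit.

\subsection{Other irreducible modules, $L$ of type $A_l$}

In this subsection and the next one, $V$ is irreducible of dimension greater than one and has a nonzero $L$-compatible
multiplication. We use the notation of Lemma \ref{roots} and restrict all weights to $[L,L]$. We may translate $\Gamma$ by any
element of the Weyl group.

Let $\lambda=\varpi_j$ and $\gamma=\veps_1-\veps_2$. The weights of $V$ correspond to the $j$-element subsets of
$\{1,\ldots,l+1\}$, and two weights differ by a root if and only if the subsets differ in exactly two positions. The subset
$\alpha$ differs from each member of $\Omega_\gamma$ in position $1$ or $2$, hence in at most one other position. So any two
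members of $\Omega_\gamma$ differ in at most two positions. This is false if $3\le j\le l-2$. If $j=1$ or $j=l$, then $L=GL(V)$.
Otherwise $V=\Lambda^2E$ with $\dim E=l+1\ge4$. For $\dim E=4$ we have $L=GO(V)^\circ$, and for $\dim E\ge5$ we are in the
situation of Subsection \ref{wedge}.

\subsection{Other irreducible modules, $L$ not of type $A_l$}

Normalize the scalar product so that long roots have squared length $2$. In a simply laced system all roots are considered long.

Suppose first that $\Gamma$ contains a short root $\gamma$. Then $\gamma^\vee$ is conjugate to the highest coroot, so $\lambda$ is
minuscule. Either $\lambda=\varpi_1$ in type $C_l$, $l\ge2$, and $L=GSp(V)$, or $\lambda=\varpi_l$ in type $B_l$, $l\ge3$.
In the second case take $\gamma=\veps_1$. Then $\alpha$ has first coordinate $-1/2$, so $-\alpha\in\Omega_\gamma$. But
$-2\alpha=\veps_1\pm\ldots\pm\veps_l$ is not a root, a contradiction.

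Now suppose that all roots in $\Gamma$ are long. Let $\nu\in\Omega_\gamma$ and $\delta=\nu-\alpha\in\Gamma$. We have
$(\nu,\delta)-(\alpha,\delta)=2$, so part 1 of Lemma \ref{roots} gives $(\alpha,\delta)=-1$. Therefore $|\nu|=|\alpha|$ and
$(\alpha,\nu)=|\alpha|^2-1$. The maximum of $\gamma^\vee$ on the weights is attained at a conjugate of $\lambda$. So
$\Omega_\gamma$ contains such a conjugate, and $|\alpha|=|\lambda|$.

Outside type $A$, the highest root is orthogonal to all simple roots but one. So the roots orthogonal to $\gamma$ span
$\gamma^\perp$. The reflections in these roots preserve $\Omega_\gamma$, hence the barycenter of $\Omega_\gamma$ is $\gamma/2$.
Averaging over $\nu\in\Omega_\gamma$ and recalling that $\alpha\notin\Omega_\gamma$, we obtain
$$
|\lambda|^2=1+\tfrac12(\alpha,\gamma)\in\{1,\tfrac12\}.
$$
By the tables in \cite{bou}, the fundamental weights of these lengths are, up to isomorphisms of root systems, the weights
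$\varpi_1$ in types $B_l$, $C_l$, $D_l$ and the three weights in the table below. For $\varpi_1$, the group $L$ is $GO(V)^\circ$ or
$GSp(V)$. (In characteristic two, the image of a group of type $B_l$ in its irreducible representation with highest weight
$\varpi_1$ is $Sp_{2l}$.)
$$
\begin{array}{c|c|c|c}
\text{Type} & \lambda & \gamma & \text{Two weights in }\Omega_\gamma\\ \hline\hline
B_4 & \varpi_4 & \veps_1+\veps_2 & (\veps_1+\veps_2+\veps_3\pm\veps_4)/2\\ \hline
C_l,\ l\ge3 & \varpi_2 & 2\veps_1 & \veps_1+\veps_2,\ \veps_1+\veps_3\\ \hline
F_4 & \varpi_4 & \veps_1+\veps_2 & (\veps_1+\veps_2+\veps_3\pm\veps_4)/2
\end{array}
$$
In each row the two weights differ by a short root, which has squared length $1$. By Lemma \ref{roots}, their difference is
also a difference of two long roots, so its squared length is even. Hence these three cases do not occur.

It remains to give examples in cases 1 and 2 of Theorem \ref{mults}. For $GL(V)$, any nonzero commutative associative
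multiplication will do. For $GSp(V)$ with symplectic form $\omega$, fix $z\ne0$ and put $xy=\omega(z,x)\omega(z,y)z$. Triple
products vanish, and the operators $\id_V+\mu_x$ are symplectic transvections. Theorem \ref{mults} is proved.

\section{Classification of commutative structures on generalized flag varieties}\label{classification}

Now $k$ is arbitrary again. We prove the four cases of Theorem \ref{main} in turn. In cases 2--4 all multiplications that occur
over $\kb$ satisfy $v^2=0$, so the last assertion of the theorem follows from Proposition \ref{actsmults}.

\subsection{Severi--Brauer varieties}

Let $d=m+1$, $D_\kb=\End W$, and $X_\kb=\PP(W)$. We have $\Aut X=D^\times/\Gm$. Let $\widetilde A\subset D^\times$ be the preimage
of a commutative structure $A$. It is smooth and connected. Its commutator map takes values in the finite group of scalars of
determinant one, so $\widetilde A$ is commutative. By Lemma \ref{span}, $\widetilde A=R^\times$ for a commutative $k$-subalgebra
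$R\subset D$ such that $W\cong R_\kb$ as an $R_\kb$-module. Conversely, each such subalgebra gives a commutative structure.
We have to find which algebras $R$ admit such an embedding and to show that it is unique up to conjugation.

Given an embedding, $D$ is a free left $R$-module of rank $d$, because $D_\kb\cong W^d$. Right multiplications define a
homomorphism $R\otimes D^{\mathrm{op}}\to\End_RD\cong M_d(R)$ of Azumaya $R$-algebras of the same rank. It is an isomorphism,
so all residue fields of $R$ split $D$.

Conversely, let $\dim R=d$, and let all residue fields of $R$ split $D$. As $R$ is artinian,
$R\otimes D^{\mathrm{op}}\cong M_d(R)$. This makes $R^d$ a right $D$-module of dimension $d^2$, which must be isomorphic to $D$.
We get an embedding $R\subset\End_DD=D$ such that $W^d\cong R_\kb^d$. By the Krull--Schmidt theorem, $W\cong R_\kb$.

Two such embeddings of $R$ give two $R\otimes D^{\mathrm{op}}$-module structures on $D$. Over $\kb$ both are isomorphic to
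$R_\kb\otimes W^*$, so they are isomorphic over $k$ by the Noether--Deuring theorem. An isomorphism is the left multiplication
by a unit of $D$, and this unit conjugates one embedding to the other. This proves case 1.

\subsection{Varieties with at most one structure}

Under the assumptions of case 2, every $L$-compatible multiplication over $\kb$ is zero. For quadrics this follows from
Lemmas \ref{null} and \ref{nullcount}. For Grassmannians, spinor varieties, and the two varieties of type $E$, the module $V$ is
minuscule, hence irreducible, and Theorem \ref{mults} applies. For Lagrangian Grassmannians we use the cone
$Y=\{u\otimes u\mid u\in E\}$, which spans $V$ in every characteristic. The sum of two nonproportional elements of $Y$ has rank
two. So (\ref{linear}) gives $Vy\subseteq ky$ for $y\in Y$. Therefore $yy'=0$ for nonproportional $y,y'\in Y$, and by continuity
the multiplication is zero.

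Let $A$ be a commutative structure on $X$. By Proposition \ref{actsmults}, $A_\kb$ is the unipotent radical of a parabolic
subgroup $P^-\subset G_\kb$ of the type opposite to $P$. We show that $P^-$ is defined over $k$, even if $k$ is imperfect.
Let $N\subset G$ be the scheme-theoretic stabilizer of $\mathfrak a$. Then $N_\kb\supseteq P^-$, and $\Lie N_\kb$ normalizes
$\mathfrak u^-$. This Lie algebra is the sum of $\mathfrak p^-$ and some root subspaces of $\mathfrak u$. The roots of
$\mathfrak u$ are connected to each other by adding and subtracting simple roots, and there are at least two of them. So for each
root $\beta$ of $\mathfrak u$ there is a root $\beta'$ of $\mathfrak u$ such that $\beta-\beta'$ is a root. Since $\beta+\beta'$
is not a root, (\ref{chevalley}) gives
$[\mathfrak g_\beta,\mathfrak g_{-\beta'}]=\mathfrak g_{\beta-\beta'}\not\subseteq\mathfrak u^-$. Thus
$\Lie N_\kb=\mathfrak p^-$. It follows that $N$ is smooth and $N_\kb=P^-$.

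So the commutative structures are the unipotent radicals of the parabolic $k$-subgroups of the type opposite to $P$. The points
of $X(k)$ correspond to the parabolic $k$-subgroups of the type of $P$. Every parabolic $k$-subgroup has an opposite one defined
over $k$, and parabolic $k$-subgroups of the same type are $G(k)$-conjugate \cite[\S20]{bor}. This proves case 2.

\subsection{Spinor varieties in characteristic two}

First let $X=\Spinor_l$ be split. Denote the polar form of $Q$ by $b$. Choose a hyperbolic basis $e_1,\ldots,e_l,f_1,\ldots,f_l$
of $W$ such that $Z=\langle e_1,\ldots,e_l\rangle$ belongs to $X$. On a Lagrangian subspace $F$ the form $Q$ is additive. So
$Q(F)$ is a subspace of $k$ of dimension at most $l$ over the subfield of squares.

\begin{lemma}\label{lagrangian}
The map $F\mapsto Q(F)$ induces a bijection between the $G(k)$-orbits in $\mathcal F(k)$ and such subspaces up to multiplication
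by $k^\times$. Every $F\in\mathcal F(k)$ is complementary to a member of $X(k)$.
\end{lemma}

\begin{proof}
An element of $G(k)$ lifts to a similitude, so the map on orbits is well defined. The Lagrangian subspace spanned by the
vectors $f_i+a_ie_i$ is complementary to $Z$, and its set of values is spanned by $a_1,\ldots,a_l$. So the map is surjective, and
the last assertion will follow from injectivity.

Let $Q(F')=aQ(F)$. Applying the element of $G(k)$ given by $e_i\mapsto ae_i$, $f_i\mapsto f_i$, we may assume that $a=1$.
Lift a basis of $Q(F)$ to $F$ and to $F'$, and complete the lifts by singular vectors to bases of $F$ and $F'$. This gives an
isometry $F\to F'$, which extends to $W$ by Witt's theorem. If $Q(F)=0$, then $F$ and $F'$ belong to one family, so the extension
preserves the families and gives an element of $G(k)$. Otherwise $F'$ contains a nonsingular vector. The reflection in this vector
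preserves $F'$ and interchanges the families, so we can compose with it if necessary.
\end{proof}

For $F\in\mathcal F(k)$, let $U_F$ be the group of operators $\id_W+n$ such that $nW\subseteq F$, $nF=0$, and the form $b(nx,y)$ is
symmetric. It is a commutative group. A basis $u_1,\ldots,u_l$ of $F$ and the dual basis of $W/F$ identify it with the space
of symmetric matrices $(s_{ij})$. The operator $\id_W+n$ preserves $Q$ if and only if the quadratic form $b(nx,x)+Q(nx)$ on $W/F$
vanishes. This form is additive, so the condition amounts to the equations
$$
s_{jj}+\sum_iQ(u_i)s_{ij}^2=0\qquad(1\le j\le l).
$$
By the Jacobian criterion, they define a smooth group of dimension $l(l-1)/2=m$. Let $A_F$ be its identity component. It meets
the scalars trivially, so we regard it as a subgroup of $G$. A subspace complementary to $F$ has trivial stabilizer in $U_F$.
By Lemma \ref{lagrangian}, $A_F$ is therefore a commutative structure on $X$.

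Over $\kb$, the preimage of $A_F$ in $GL(W)$ spans an algebra $R=\kb\oplus\mathfrak n$ with $\mathfrak n^2=0$ and
$\mathfrak nW\subseteq F$. The ideal $\mathfrak n$ contains $\Lie A_F$, which consists of all symmetric matrices with zero diagonal.
Hence $\mathfrak nW=F$. So the $G$-equivariant map $F\mapsto A_F$ is injective. The set $\mathcal F(\kb)$ consists of two
orbits. By Proposition \ref{actsmults} and Subsection \ref{wedge}, there are at most two conjugacy classes of commutative
structures over $\kb$. Therefore $F\mapsto A_F$ is a bijection over $\kb$.

Suppose that $F\in\mathcal F(\kb)$ and that $A_F\subset G$ is defined over $k_s$. We claim that $F$ is defined over $k_s$.
The algebra $R$ is defined over $k_s$. Let $\pi\colon R\to\kb$ be the projection with kernel $\mathfrak n$. For a nonscalar
$x\in R(k_s)$, choose $y\in R(k_s)$ such that $1,x,y$ are independent. As $\mathfrak n^2=0$,
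$$
xy=\pi(y)x+\pi(x)y-\pi(x)\pi(y).
$$
The left side lies in $R(k_s)$, so $\pi(x)\in k_s$. Hence $\mathfrak n$ and $F=\mathfrak nW$ are defined over $k_s$.

Thus $F\mapsto A_F$ is a bijection over $k_s$. It commutes with $G(k_s)$ and with the Galois group, hence also with any twisted
Galois action. Passing to fixed points, we get the bijection of case 3 for every form of $\Spinor_l$. The description of the
classes in the split case is Lemma \ref{lagrangian}.

\begin{example}
Let $Q$ be any nondegenerate form of dimension $2l\ge10$ with trivial Arf invariant, so that a family $X$ of maximal totally
singular subspaces is defined over $k$. A nonsingular vector lies in a Lagrangian subspace $F$ defined over $k$. So $X$ has the
commutative structure $A_F$, although $X(k)=\varnothing$ unless $Q$ is hyperbolic. Thus the existence criterion of case 2 fails
here, as does uniqueness.
\end{example}

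\subsection{Quadrics in characteristic two}

Let $X_\kb\cong\QQ^m$, $m\ge3$. If $X(k)\ne\varnothing$, the line bundle $\mathcal O(1)$ descends to $k$, so
$X=\{Q=0\}\subset\PP(W)$. The $k$-automorphisms of $X$ are induced by the similitudes of $Q$. Denote the polar form of $Q$ by $b$.

Consider a $Q$-admissible multiplication. Squaring is additive, and both sides of (\ref{admissible}) are quadratic forms in each
variable. So the defining identities remain true over every $k$-algebra. They say that $x\mapsto Q(x)/x^2$ is a homomorphism
$W^\times/\Gm\to\Ga$. Its kernel $A$ is a nonempty open subscheme of $X$. If $Q(x)=0$, then $Q(xy)=x^2Q(y)$, so $A$ preserves $X$.
Hence $A$ is a commutative structure, and its open orbit contains $[1]$. This orbit spans $\PP(W)$. So the span of the preimage
$\widetilde A\subset GL(W)$ is the algebra of all multiplication operators, and the multiplication is determined by $A$ and the unit.

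Conversely, let $A$ be a commutative structure whose open orbit contains a $k$-point $[e]$. Over $\kb$, choose $P^-\supset A$.
It is the stabilizer of a point $[z]\in X$. Since $[e]$ lies in the open $P^-$-orbit, we may assume that $b(e,z)=1$. Put
$V=\langle e,z\rangle^\perp$ and $q=Q|_V$. The open $P^-$-orbit is identified with $V$ by $v\mapsto[\hat v]$, where
$\hat v=e+v+q(v)z$. By Proposition \ref{actsmults} and Lemma \ref{null}, $A_\kb$ comes from a multiplication on $V$ satisfying
(\ref{nulleq}). Define a commutative multiplication $*$ on $W_\kb$ with unit $e$ by
$$
v*w=vw+b(v,w)z,\qquad z*v=z*z=0\qquad(v,w\in V).
$$
It is associative because $b(uv,w)$ is symmetric. For $x=se+v+s'z$ and $y=te+w+t'z$ we have $x*x=s^2e$, and (\ref{nulleq}) gives
\begin{align*}
Q(x*y)&=st\bigl(st'+ts'+b(v,w)\bigr)+q(tv+sw+vw)\\
&=s^2\bigl(tt'+q(w)\bigr)+t^2\bigl(ss'+q(v)\bigr)=s^2Q(y)+t^2Q(x).
\end{align*}
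So $*$ is $Q$-admissible. Moreover, $q(v+w+vw)=q(v)+q(w)+b(v,w)$, which shows that $\hat v*\hat w=\hat u$ for $u=v+w+vw$.
Thus $A_\kb$ is the structure defined by $*$. The span $R$ of $\widetilde A$ is defined over $k$, and $r\mapsto re$ is an algebra
isomorphism $R_\kb\to(W_\kb,*)$ defined over $k$. Hence $*$ is defined over $k$.

Two choices of $e$ differ by an element of $\widetilde A(k)$, which is a similitude commuting with $\widetilde A$. So the
$Q$-admissible multiplications up to similitudes correspond to the classes of structures whose open orbit has a $k$-point.
If $X(k)\ne\varnothing$, every structure has this property. Indeed, for infinite $k$ the set $X(k)$ is dense because $X$ is
rational, and for finite $k$ every $A$-torsor is trivial by Lang's theorem.

Now let $X$ be any form of $\QQ^m$, and let $A$ be a commutative structure with open orbit $O$. As $A$ is smooth and commutative, we
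can twist $X$ by any $A$-torsor, and the result is a form of $\QQ^m$ on which $A$ is again a commutative structure. Twisting by the
torsor inverse to $O$ gives a pair $(X_0,A)$ whose open orbit has a $k$-point, and $(X,A)$ is the twist of $(X_0,A)$ by $O$.
This proves case 4 and completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{count}]
By Proposition \ref{actsmults} and Lemma \ref{null}, every structure is equivalent to one given by an $L$-compatible multiplication
on $V$, and the open orbit of the latter is $V$. An automorphism of $X$ that conjugates two such structures preserves $V$. After
composing it with an element of the second structure, we may assume that it fixes $[e]$. It also fixes the vertex $[z]$ of the cone
$X\setminus V$, so it acts on $V$ by a similitude of $q$. Conversely, every similitude of $q$ extends to an automorphism of $X$.
Hence the equivalence classes of structures are the classes of multiplications considered in Lemma \ref{nullcount}. This lemma gives
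the stated numbers for $m\le17$. For $m\ge18$ we have $r\ge9$ and $\binom r3>r^2$, so $t_r$ is infinite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{arz} I.~Arzhantsev, \textit{Flag varieties as equivariant compactifications of $\mathbb G_a^n$},
Proc. Amer. Math. Soc. \textbf{139} (2011), 783--786.
\bibitem{bor} A.~Borel, \textit{Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem{bgt} V.~Borovik, S.~Gaifullin, A.~Trushin, \textit{Commutative actions on smooth projective quadrics},
arXiv:2011.08514.
\bibitem{bou} N.~Bourbaki, \textit{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.
\bibitem{che} D.~Cheong, \textit{Equivariant compactifications of a nilpotent group by $G/P$},
Transform. Groups \textbf{22} (2017), 163--186.
\bibitem{ch} A.~M.~Cohen, A.~G.~Helminck, \textit{Trilinear alternating forms on a vector space of dimension 7},
Comm. Algebra \textbf{16} (1988), 1--25.
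\bibitem{dem} M.~Demazure, \textit{Automorphismes et d\'eformations des vari\'et\'es de Borel},
Invent. Math. \textbf{39} (1977), 179--186.
\bibitem{dev} R.~Devyatov, \textit{Unipotent commutative group actions on flag varieties and nilpotent multiplications},
Transform. Groups \textbf{20} (2015), 21--64; arXiv:1309.3480.
\bibitem{dfl} C.~Ding, B.~Fu, Z.~Luo, \textit{Heisenberg equivariant compactifications of rational homogeneous varieties},
arXiv:2609.04685.
\bibitem{dl} C.~Ding, Z.~Luo, \textit{Flag varieties as equivariant compactifications of opposite unipotent radicals},
arXiv:2612.44386.
\bibitem{dkm} A.~Dubouloz, T.~Kishimoto, P.~Montero, \textit{Del Pezzo quintics as equivariant compactifications of vector
groups}, Algebr. Geom. \textbf{11} (2024), 593--619.
\bibitem{ekm} R.~Elman, N.~Karpenko, A.~Merkurjev, \textit{The Algebraic and Geometric Theory of Quadratic Forms},
Amer. Math. Soc., 2008.
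\bibitem{fh} B.~Fu, J.-M.~Hwang, \textit{Uniqueness of equivariant compactifications of $\mathbb C^n$ by a Fano manifold of
Picard number 1}, Math. Res. Lett. \textbf{21} (2014), 121--125.
\bibitem{ht} B.~Hassett, Yu.~Tschinkel, \textit{Geometry of equivariant compactifications of $\mathbb G_a^n$},
Internat. Math. Res. Notices 1999, no.~22, 1211--1230.
\bibitem{kl} F.~Knop, H.~Lange, \textit{Commutative algebraic groups and intersections of quadrics},
Math. Ann. \textbf{267} (1984), 555--571.
\bibitem{mac} M.~Maccan, \textit{Automorphism group of flag varieties with non-reduced stabilizer}, arXiv:2507.04549.
\bibitem{noui} L.~Noui, \textit{Transvecteur de rang 8 sur un corps alg\'ebriquement clos},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 611--614.
\bibitem{sha} E.~Sharoyko, \textit{Hassett--Tschinkel correspondence and automorphisms of the quadric},
Mat. Sb. \textbf{200} (2009), no.~11, 145--160.
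\end{thebibliography}

\end{document}
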